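# A SHORT PROOF OF THE SPECTRAL LARGE SIEVE INEQUALITIES FOR HECKE CONGRUENCE SUBGROUPS OF $SL(2,\mathbb Z[i])$

Claude

*Autonomous unpublished manuscript*

**Abstract:** We give a short proof of Watt's large sieve inequalities for the Fourier coefficients, at any cusp, of the cusp forms and Eisenstein series on $\Gamma_0(q_0)\backslash SL(2,\mathbb C)$. It consists in applying Bessel's inequality to a compactly supported Poincaré series, and it needs no sum formula, Kloosterman sums or Bessel functions. The resulting bound is sharper than Watt's: its second term is smaller by a factor $N^{\varepsilon}(PK)^{1/2}$. We also obtain a version for short spectral intervals.

**Contents**

- Outline of results and methods
- §1. Definitions and statements of the results
- Notation
- §2. Lemmas
- §3. The proof of Proposition 2
- §4. The proof of Theorem 1
- References

## Outline of results and methods.

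The spectral large sieve is due to Iwaniec [6] and to Deshouillers and Iwaniec [4]; Jutila [10] adapted it to short spectral intervals. In Theorem 1 of [18], Watt obtained an analogue for the Hecke congruence subgroups of $SL(2,\mathbb Z[i])$. His proof requires an extension to arbitrary cusps of the sum formulae of Bruggeman and Motohashi [2] and Lokvenec-Guleska [13]. It then analyses a Bessel transform and estimates bilinear forms in generalised Kloosterman sums.

The simplest earlier argument known to us is that of Qi [15], who shortened the Bessel analysis and improved the bound in the case of the full group $PGL(2,\mathbb Z[i])$. That argument still uses the sum formula, Weil's bound, a hybrid large sieve, Poisson summation and a division of the moduli into four ranges.

Our Theorem 1 contains Watt's theorem, for every level and every cusp, and its proof uses none of these tools. From the theory of automorphic forms we take only the definition of the Fourier coefficients and the spectral decomposition of $L^2(\Gamma\backslash G)$. No bound for exceptional eigenvalues is needed.

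The proof rests on two observations. The first is that one function on $\mathbb C^*$ defines, in every representation belonging to a given spectral window, a vector that is almost fixed by the small lower unipotent matrices (Lemma 2.4). A Poincaré series made from this function therefore detects the whole window, even when its seed is confined to a thin region of $G$. The second is that few $\Gamma$-translates of that region can overlap (Lemma 2.2). This bounds the norm of the Poincaré series, and Bessel's inequality then gives Proposition 2. Theorem 1 follows on adding up the windows.

Both observations have precedents.

- Bounding Fourier coefficients by counting overlaps is classical: see Lemma 2.10 and Theorem 3.2 of [7]. Duke [5] and Venkatesh [17] proved large sieve inequalities in the level aspect by geometric arguments of this kind.
- The almost invariant vectors are a twisted version, for $SL(2,\mathbb C)$, of the analytic newvectors of Jana and Nelson [9]. Jana [8] used those vectors to prove a large sieve inequality for $PGL(n,\mathbb Z)$, for sums short enough that the diagonal term dominates. Test vectors prescribed in the Kirillov model also appear in [14].
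- The study of Poincaré series through the Kirillov model follows Cogdell and Piatetski-Shapiro [3]; see [1] for the complex case.

What we add is the combination: the overlaps are counted in the thin region that belongs to the twisted newvector, and this deals with sums of every length at once.

## §1. Definitions and statements of the results.

Measures, norms and Fourier coefficients are normalised as in [18].

### §1.1 The quotient $\Gamma\backslash G$: coordinates, measure and cusps.

Put $G=SL(2,\mathbb C)$ and $\mathfrak O=\mathbb Z[i]$. Given $0\neq q_0\in\mathfrak O$, let $\Gamma=\Gamma_0(q_0)$ be the group of matrices in $SL(2,\mathfrak O)$ whose lower left entry is divisible by $q_0$. For $x,z\in\mathbb C$ and $y\in\mathbb C^*$ we write

$$n[x]=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad a[y]=\begin{pmatrix}\sqrt y&0\\0&1/\sqrt y\end{pmatrix},\qquad n^-[z]=\begin{pmatrix}1&0\\z&1\end{pmatrix},\qquad k_0=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$

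All our functions on $G$ are even, so the choice of square root does not matter.

Let $\mathrm d_+z$ be Lebesgue measure on $\mathbb C$, and put $\mathrm d_\times y=|y|^{-2}\mathrm d_+y$. Let $\mathrm dk$ be the Haar measure of mass $2$ on $SU(2)$. On $G$ we use the Haar measure $\mathrm dg=r^{-3}\,\mathrm d_+x\,\mathrm dr\,\mathrm dk$, where $g=n[x]a[r]k$ and $r>0$.

A matrix $g\in G$ whose bottom row $(c,d)$ has $d\ne0$ factorises as

$$g=\pm\, n[x]a[y]n^-[z],\qquad y=d^{-2},\quad z=c/d,\tag{1.1.1}$$

with a unique $x\in\mathbb C$. In these coordinates, for even integrable $f$,

$$\int_G f\,\mathrm dg=\kappa\iiint f\big(n[x]a[y]n^-[z]\big)\,|y|^{-2}\,\mathrm d_+x\,\mathrm d_\times y\,\mathrm d_+z,\tag{1.1.2}$$

where $\kappa>0$ is an absolute constant.

The cusps are the points $\mathfrak c\in\mathbb Q(i)\cup\{\infty\}$, and $\mathfrak C(\Gamma)$ is a set of representatives of their $\Gamma$-orbits. Let $\Gamma_{\mathfrak c}$ be the stabiliser of $\mathfrak c$ in $\Gamma$, let $\Gamma'_{\mathfrak c}$ be its subgroup of unipotent elements, and put $\iota_{\mathfrak c}=[\Gamma_{\mathfrak c}:\Gamma'_{\mathfrak c}]$. For each cusp we choose any $g_{\mathfrak c}\in G$ such that

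$$g_{\mathfrak c}\infty=\mathfrak c\qquad\text{and}\qquad g_{\mathfrak c}^{-1}\Gamma'_{\mathfrak c}\,g_{\mathfrak c}=B^+:=\{n[\alpha]:\alpha\in\mathfrak O\}.\tag{1.1.3}$$

If the cusp $\mathfrak a$ is $\Gamma$-equivalent to $u/w$, with $u,w\in\mathfrak O$ coprime and $w\neq0$, then $\mu(\mathfrak a)$ is defined, up to a unit, by

$$\frac1{\mu(\mathfrak a)}=\frac{(w,q_0)\,q_0}{(w^2,q_0)}.\tag{1.1.4}$$

### §1.2 Principal and complementary series; the Jacquet integral.

Put $\psi(z)=\exp(2\pi i\,\mathrm{Re}\,z)$ and $\hat\phi(y)=\int_{\mathbb C}\phi(z)\psi(-yz)\,\mathrm d_+z$. For $\nu\in\mathbb C$ and $p\in\mathbb Z$ let

$$\chi(y)=\chi_{\nu,p}(y)=|y|^{\nu}(y/|y|)^{-p}.$$

Let $H^\infty(\nu,p)$ be the space of smooth even functions $\varphi$ on $G$ satisfying $\varphi(n[x]a[y]g)=|y|\chi(y)\varphi(g)$. The group acts on it by $(R_g\varphi)(h)=\varphi(hg)$.

Such a function depends only on the bottom row of its argument. We may therefore identify $H^\infty(\nu,p)$ with the space of smooth functions on $\mathbb C^2-\{0\}$ for which

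$$\varphi(tc,td)=|t|^{-2}\chi(t)^{-2}\varphi(c,d)\qquad(t\in\mathbb C^*).\tag{1.2.1}$$

We put $\varphi^\flat(z)=\varphi(k_0n[z])=\varphi(1,z)$. Since $\varphi^\flat(z)=|z|^{-2}\chi(z)^{-2}\varphi(1/z,1)$ for $z\ne0$, the partial derivatives of $\varphi^\flat$ of order $j$ are $O_{\varphi,j}\big((1+|z|)^{-2-2\mathrm{Re}\,\nu-j}\big)$.

For $\mathrm{Re}\,\nu>0$ and $\omega\in\mathbb C$, the Jacquet integral is

$$(\mathbf J_\omega\varphi)(g)=\int_{\mathbb C}\psi(-\omega z)\,\varphi(k_0n[z]g)\,\mathrm d_+z=\widehat{(R_g\varphi)^\flat}(\omega).\tag{1.2.2}$$

When $\omega\ne0$, two integrations by parts turn this into

$$-(2\pi|\omega|)^{-2}\int_{\mathbb C}\psi(-\omega z)\,\Delta(R_g\varphi)^\flat(z)\,\mathrm d_+z,$$

where $\Delta$ is the Euclidean Laplacian. With $\varphi|_{SU(2)}$ held fixed, the last integral is holomorphic for $\mathrm{Re}\,\nu>-1$, and so it gives the usual analytic continuation of $\mathbf J_\omega$. In particular, the two outer members of (1.2.2) still agree when $\mathrm{Re}\,\nu=0$ and $\omega\neq0$, the Fourier transform being taken in the $L^2$ sense.

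For $\mathrm{Re}\,\nu\ge0$ we define the Kirillov map by

$$(\mathcal K\varphi)(y)=\pi^{-\nu}\,|y|\,\chi(y)^{-1}\,\widehat{\varphi^\flat}(y)\qquad(y\in\mathbb C^*).\tag{1.2.3}$$

By (1.2.1) we have $(R_{a[y]}\varphi)^\flat(z)=|y|^{-1}\chi(y)^{-1}\varphi^\flat(z/y)$. Applying this to $R_g\varphi$ and taking Fourier transforms, we obtain

$$(\mathbf J_\omega\varphi)(a[y]g)=\pi^\nu\chi(\omega)\,|\omega|^{-1}\,(\mathcal KR_g\varphi)(\omega y)\qquad(\omega\neq0).\tag{1.2.4}$$

We call $(\nu,p)$ *unitary* in two cases: when $\nu\in i\mathbb R$ (the principal series), and when $0<\nu<1$ and $p=0$ (the complementary series). The respective inner products are

$$(\varphi,\varphi')=\int_{SU(2)}\varphi\,\overline{\varphi'}\,\mathrm dk\qquad\text{and}\qquad(\varphi,\varphi')=\frac{\Gamma(1-\nu)}{\pi\Gamma(\nu)}\int_{SU(2)}\varphi\,\overline{\mathbf J_0\varphi'}\,\mathrm dk.\tag{1.2.5}$$

The operators $R_g$ are unitary on the completion $H^2(\nu,p)$, and every even non-trivial irreducible unitary representation of $G$ arises in this way ([11], Theorem 16.2).

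The space $H^2(\nu,p)$ has the standard orthogonal basis of functions $\varphi_{\ell,q}(\nu,p)$, with $\ell\ge|p|,|q|$. Their restrictions to $SU(2)$ are matrix coefficients of that group and do not depend on $\nu$ (see [2]). We write $\mathcal B(\nu,p)$ for the orthonormal basis obtained by normalising them.

### §1.3 Fourier coefficients; Bessel's inequality.

A continuous function $\Phi$ on $\Gamma\backslash G$ has, at the cusp $\mathfrak a$, the Fourier terms

$$(F^{\mathfrak a}_\omega\Phi)(g)=\int_{\mathbb C/\mathfrak O}\psi(-\omega x)\,\Phi(g_{\mathfrak a}n[x]g)\,\mathrm d_+x\qquad(\omega\in\mathfrak O).$$

The cuspidal part of $L^2(\Gamma\backslash G)$ is an orthogonal sum of irreducible subspaces $V$. For each $V$ there are a unitary pair $(\nu_V,p_V)$ and a $G$-equivariant isometry $T_V$ from $H^2(\nu_V,p_V)$ onto $V$.

For $\mathfrak c\in\mathfrak C(\Gamma)$, $p\in\frac12\iota_{\mathfrak c}\mathbb Z$ and $\varphi$ a multiple of $\varphi_{\ell,q}(\nu,p)$, the Eisenstein series is

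$$(E^{\mathfrak c}\varphi)(g)=\iota_{\mathfrak c}^{-1}\sum_{\gamma\in\Gamma'_{\mathfrak c}\backslash\Gamma}\varphi(g_{\mathfrak c}^{-1}\gamma g).$$

It converges for $\mathrm{Re}\,\nu>1$ and is continued analytically to the line $\mathrm{Re}\,\nu=0$.

For $0\ne\omega\in\mathfrak O$, the Fourier coefficients $c_V^{\mathfrak a}(\omega)$ and $D^{\mathfrak a}_{\mathfrak c}(\omega;\nu,p)$ are the numbers, independent of the basis element $\varphi$, such that

$$F_\omega^{\mathfrak a}T_V\varphi=c_V^{\mathfrak a}(\omega)\,\mathbf J_\omega\varphi,\qquad F_\omega^{\mathfrak a}E^{\mathfrak c}\varphi=\iota_{\mathfrak c}^{-1}D_{\mathfrak c}^{\mathfrak a}(\omega;\nu,p)\,\mathbf J_\omega\varphi.\tag{1.3.1}$$

The large sieve concerns the modified coefficients

$$C_V^{\mathfrak a}(\omega)=\pi^{\nu_V}\chi_{\nu_V,p_V}(\omega)\,c_V^{\mathfrak a}(\omega),\qquad B^{\mathfrak a}_{\mathfrak c}(\omega;\nu,p)=\pi^\nu\chi_{\nu,p}(\omega)\,D_{\mathfrak c}^{\mathfrak a}(\omega;\nu,p).\tag{1.3.2}$$

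These are the coefficients (1.7.15) and (1.8.9) of [18].

**Remark 1.3.1 (on the sign of $\nu_V$).** For the complementary series, [18] allows either sign of $\nu_V$. Our choice $\nu_V>0$ loses nothing. Put $\tilde\varphi=\Gamma(1+\nu)\varphi_{0,0}(\nu,0)$. Then $(\pi|\omega|)^{-\nu}\mathbf J_\omega\tilde\varphi$ is even in $\nu$, by (5.29) of [2], and so is $\|\tilde\varphi\|^2=2\Gamma(1+\nu)\Gamma(1-\nu)$. A change of sign therefore multiplies all the $C_V^{\mathfrak a}(\omega)$ by a single constant of modulus $1$.

**Theorem A (Bessel's inequality).** *If $F$ is a smooth, compactly supported function on $\Gamma\backslash G$, then*

$$\sum_V\ \sum_{\varphi\in\mathcal B(\nu_V,p_V)}|\langle T_V\varphi,F\rangle|^2+\sum_{\mathfrak c\in\mathfrak C(\Gamma)}\frac{\iota_{\mathfrak c}}{4\pi}\sum_{p\in\frac12\iota_{\mathfrak c}\mathbb Z}\int_{-\infty}^{\infty}\sum_{\varphi\in\mathcal B(it,p)}|\langle E^{\mathfrak c}\varphi,F\rangle|^2\,\mathrm dt\ \le\ \langle F,F\rangle .$$

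**Proof.** This is the Parseval identity of the spectral decomposition [12], with the term of the constant function omitted. In the present normalisation it is given, for bounded smooth functions of a single $SU(2)$-type $(\ell,q)$, by Theorem 8.1 of [13] (by Theorem 8.1 of [2] when $q_0=1$). The components of $F$ of the various types are smooth, compactly supported and mutually orthogonal, so one has only to sum over $(\ell,q)$. $\blacksquare$

### §1.4 Results.

Let $N\ge1$ and $b:\mathfrak O-\{0\}\to\mathbb C$. From now on, sums over $\omega$ run over the Gaussian integers with $0<|\omega|^2\le N$, and $\|b\|^2=\sum_\omega|b(\omega)|^2$. For a cusp $\mathfrak a$ and a Borel set $\Omega$ of unitary pairs we put

$$E_0^{\mathfrak a}(\Omega)=\sum_{V:\ (\nu_V,p_V)\in\Omega}\Big|\sum_\omega b(\omega)\,C_V^{\mathfrak a}(\omega)\Big|^2,$$

$$E_1^{\mathfrak a}(\Omega)=\sum_{\mathfrak c\in\mathfrak C(\Gamma)}\frac1{4\pi\iota_{\mathfrak c}}\sum_{p\in\frac12\iota_{\mathfrak c}\mathbb Z}\ \int_{t:\ (it,p)\in\Omega}\Big|\sum_\omega b(\omega)\,B_{\mathfrak c}^{\mathfrak a}(\omega;it,p)\Big|^2\mathrm dt.$$

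**Theorem 1.** *Let $0\ne q_0\in\mathfrak O$, let $\mathfrak a$ be a cusp of $\Gamma_0(q_0)$, and let $K,P,N\ge1$. Let $\Omega_{P,K}$ be the set of unitary pairs with $|\nu|\le K$ and $|p|\le P$. Then, for every $b$,*

$$E_j^{\mathfrak a}(\Omega_{P,K})\ll(P^2+K^2)\Big(PK+\frac{N|\mu(\mathfrak a)|^2}{PK}\Big)\|b\|^2\qquad(j=0,1),\tag{1.4.1}$$

*with an absolute implied constant.*

**Remark 1.4.1 (comparison with earlier results).** When $b$ is supported on $N/2<|\omega|^2\le N$, the left side of (1.4.1) is Watt's $E_j^{\mathfrak a}(q_0,P,K;N,b)$. Theorem 1 of [18] bounds it by

$$\ll(P^2+K^2)\Big(PK+O_\varepsilon\Big(\frac{N^{1+\varepsilon}|\mu(\mathfrak a)|^2}{(PK)^{1/2}}\Big)\Big)\|b\|^2 .$$

As $N\geq1$ and $PK\ge1$, this follows from (1.4.1).

The denominator $PK$ was first obtained by Qi, for $PGL(2,\mathbb Z[i])$. In our notation, Theorem 1 of [15] has $PK+K^{1+\varepsilon}+P^{1+\varepsilon}+N^{1+\varepsilon}/(PK)$ in place of the second bracket of (1.4.1).

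**Remark 1.4.2 (on Watt's conjecture).** For $P\asymp K$ the bound (1.4.1) is $(K^4+N|\mu(\mathfrak a)|^2)\|b\|^2$. This is the analogue of Theorem 2 of [4] anticipated in [15], without the factor $N^\varepsilon$. We do not prove the stronger conjecture in Remark 1.9.9 of [18], where the term involving $N$ is $N/\mathrm{vol}(\Gamma\backslash G)$ for all $P$, $K$ and $\mathfrak a$.

We deduce Theorem 1 from the following bound for a single spectral window.

**Proposition 2.** *Let $q_0$, $\mathfrak a$, $N$ and $b$ be as in Theorem 1. Let $\nu_0\in i\mathbb R$, $p_0\in\mathbb Z$ and $X\ge1$, and let $\Omega$ be the set of unitary pairs $(\nu,p)$ for which*

$$Q(\nu,p):=\big(1+|\nu-\nu_0|+|p-p_0|\big)\big(1+|\nu+\nu_0|+|p+p_0|\big)\le X.\tag{1.4.2}$$

*Then, with an absolute implied constant,*

$$E_0^{\mathfrak a}(\Omega)+E_1^{\mathfrak a}(\Omega)\ll\big(X^2+N|\mu(\mathfrak a)|^2\big)\|b\|^2 .\tag{1.4.3}$$

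**Remark 1.4.3 (on short spectral intervals).** Suppose that $1\le H\le T$ and $|\nu_0|,|p_0|\le T$. Then $Q\le21HT$ on the window $|\nu-\nu_0|\le H$, $|p-p_0|\le H$. The large sieve constant of that window is therefore $O(H^2T^2+N|\mu(\mathfrak a)|^2)$. This is a refinement of Jutila's type [10], the possibility of which was raised in Remark 1.9.9 of [18].

## Notation.

Constants implied by $\ll$ are absolute. We write $\langle\Phi,F\rangle=\int_{\Gamma\backslash G}\Phi\overline F\,\mathrm dg$, and $\|\varphi\|$ for the norm in $H^2(\nu,p)$. For Gaussian integers, $(m,n)$ is a highest common factor. The symbol $\Gamma(\cdot)$ denotes Euler's function, and $\partial_z,\partial_{\bar z}$ are the Wirtinger derivatives.

## §2. Lemmas.

The first two lemmas concern the group $\Gamma$. The other two concern a single representation of $G$, and do not involve $\Gamma$.

**Lemma 2.1.** *Let $\mathfrak a$ be a cusp and let $\gamma\in\Gamma$. The lower left entry of $g_{\mathfrak a}^{-1}\gamma g_{\mathfrak a}$ is either zero, in which case $\gamma\in\Gamma_{\mathfrak a}$, or of modulus at least $1/|\mu(\mathfrak a)|$. Moreover $\iota_{\mathfrak a}\le4$.*

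**Proof.** Multiplying $g_{\mathfrak a}$ on the left by an element of $\Gamma$ does not alter $g_{\mathfrak a}^{-1}\Gamma g_{\mathfrak a}$, so we may assume that $\mathfrak a=u/w$. Choose $\sigma\in SL(2,\mathfrak O)$ with first column $(u,w)^{\mathrm T}$. Then $\sigma^{-1}g_{\mathfrak a}$ fixes $\infty$, so $g_{\mathfrak a}=\pm\sigma a[m]n[x]$ for some $m\in\mathbb C^*$ and $x\in\mathbb C$.

The matrix $g_{\mathfrak a}n[\alpha]g_{\mathfrak a}^{-1}=\sigma n[m\alpha]\sigma^{-1}$ is integral exactly when $m\alpha\in\mathfrak O$, and its lower left entry is $-m\alpha w^2$. It therefore lies in $\Gamma$ exactly when $m\alpha$ is a multiple of $q_0/(w^2,q_0)$. By (1.1.3), $m$ is an associate of $q_0/(w^2,q_0)$.

If $\gamma=\begin{pmatrix}A&B\\C&D\end{pmatrix}\in\Gamma$, then the lower left entry of $\sigma^{-1}\gamma\sigma$ is

$$Cu^2+(D-A)uw-Bw^2,$$

a Gaussian integer divisible by $(w,q_0)$. The lower left entry of $g_{\mathfrak a}^{-1}\gamma g_{\mathfrak a}$ is $m$ times this, so by (1.1.4) it lies in $\mu(\mathfrak a)^{-1}\mathfrak O$. It vanishes only if $\gamma$ fixes $\mathfrak a$.

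Finally, the upper left entry of $\sigma^{-1}\gamma\sigma$ defines a homomorphism from $\Gamma_{\mathfrak a}$ to $\{\pm1,\pm i\}$ with kernel $\Gamma_{\mathfrak a}'$. $\blacksquare$

**Lemma 2.2 (counting overlaps).** *For $\delta,Y>0$, let $\mathcal S$ be the set of matrices (1.1.1) with $|y|\ge Y$ and $|z|\le\delta$. Then, for every $g\in G$,*

$$\#\{\gamma\in\Gamma'_{\mathfrak a}\backslash\Gamma:\ g_{\mathfrak a}^{-1}\gamma g\in\mathcal S\}\le4\big(1+2\delta|\mu(\mathfrak a)|/Y\big)^2 .$$

**Proof.** Let $\gamma_1,\gamma_2$ be two of the elements counted. Let $(c_j,d_j)$ be the bottom row of $g_j=g_{\mathfrak a}^{-1}\gamma_jg$, and put $z_j=c_j/d_j$. By (1.1.1) we have $|d_j|^2\le1/Y$ and $|z_j|\le\delta$. The lower left entry of $g_1g_2^{-1}=g_{\mathfrak a}^{-1}\gamma_1\gamma_2^{-1}g_{\mathfrak a}$ is

$$c_1d_2-c_2d_1=d_1d_2(z_1-z_2).$$

By Lemma 2.1, either $z_1=z_2$ and $\gamma_1\in\Gamma_{\mathfrak a}\gamma_2$, or else $|z_1-z_2|\ge Y/|\mu(\mathfrak a)|$.

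Thus each value of $z$ comes from at most four cosets. The open discs of radius $\rho=Y/(2|\mu(\mathfrak a)|)$ about the distinct values of $z$ are disjoint and lie in a disc of radius $\delta+\rho$. A comparison of areas gives the result. $\blacksquare$

The next lemma is the classical unitarity of the Kirillov map (compare [1]). We prove it because we need its constant to be independent of $(\nu,p)$.

**Lemma 2.3.** *If $(\nu,p)$ is unitary and $\varphi,\varphi'\in H^\infty(\nu,p)$, then*

$$\int_{\mathbb C^*}\mathcal K\varphi\ \overline{\mathcal K\varphi'}\ \mathrm d_\times y=\frac\pi2\,(\varphi,\varphi').$$

**Proof.** By polarisation we may take $\varphi'=\varphi$. Write $\phi=\varphi^\flat$. By (1.2.3), the left side is then

$$\int_{\mathbb C}(\pi|y|)^{-2\mathrm{Re}\,\nu}\,|\hat\phi(y)|^2\,\mathrm d_+y.\tag{2.1}$$

The map sending $k\in SU(2)$, with bottom row $(c,d)$, to $z=d/c$ carries $\mathrm dk$ to $(2/\pi)(1+|z|^2)^{-2}\mathrm d_+z$. Hence every continuous function $\Psi$ with $\Psi(tc,td)=|t|^{-4}\Psi(c,d)$ satisfies

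$$\frac\pi2\int_{SU(2)}\Psi\,\mathrm dk=\int_{\mathbb C}\Psi(1,z)\,\mathrm d_+z.\tag{2.2}$$

If $\nu\in i\mathbb R$, the lemma follows from (2.2) with $\Psi=|\varphi|^2$, together with Plancherel's theorem.

Suppose now that $0<\nu<1$ and $p=0$. The bottom row of $k_0n[x]k_0n[z]$ is $(x,xz-1)$. By (1.2.1) and the substitution $x\mapsto1/x$,

$$(\mathbf J_0\varphi)(k_0n[z])=\int_{\mathbb C}|x|^{-2-2\nu}\phi(z-1/x)\,\mathrm d_+x=\int_{\mathbb C}|x|^{2\nu-2}\phi(z-x)\,\mathrm d_+x .$$

Since $\mathbf J_0\varphi\in H^\infty(-\nu,0)$, we may apply (2.2) to $\Psi=\varphi\,\overline{\mathbf J_0\varphi}$. This gives

$$\frac\pi2\|\varphi\|^2=\frac{\Gamma(1-\nu)}{\pi\Gamma(\nu)}\iint\phi(z)\,\overline{\phi(z-x)}\,|x|^{2\nu-2}\,\mathrm d_+x\,\mathrm d_+z .\tag{2.3}$$

As a tempered distribution on $\mathbb R^2$, the function $|x|^{2\nu-2}$ has Fourier transform $\pi^{1-2\nu}\Gamma(\nu)\Gamma(1-\nu)^{-1}|y|^{-2\nu}$ ([16], Chapter V, §1). So the right side of (2.3) equals (2.1) whenever $\phi$ is a Schwartz function.

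Both $|x|^{2\nu-2}$ and $|y|^{-2\nu}$ lie in $L^1+L^\infty$, so both expressions are continuous in $\phi$ for the norm of $L^1\cap L^2$. They therefore agree on all of $L^1\cap L^2$. That space contains $\varphi^\flat$, because $\nu>0$. $\blacksquare$

We now fix, once and for all, a smooth function $\eta$ on $\mathbb C$, supported in $1\le|y|\le2$, with $\int|\eta|^2\,\mathrm d_\times y=\pi/2$.

**Lemma 2.4 (an almost invariant vector).** *There is an absolute constant $A_0>0$ with the following property. Let $\nu_0\in i\mathbb R$ and $p_0\in\mathbb Z$, and put $v=\chi_{\nu_0,p_0}\,\eta$. For each unitary pair $(\nu,p)$ there is a unit vector $\varphi_0\in H^\infty(\nu,p)$ such that $\mathcal K\varphi_0=v$ and*

$$\|R_{n^-[z]}\varphi_0-\varphi_0\|\le A_0\,|z|\,Q(\nu,p)\qquad(z\in\mathbb C),$$

*where $Q$ is defined in (1.4.2).*

**Proof.** Write $\chi=\chi_{\nu,p}$ and $\chi_0=\chi_{\nu_0,p_0}$. Let $\phi$ be the Schwartz function with

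$$\hat\phi(y)=\pi^\nu|y|^{-1}\chi(y)\chi_0(y)\,\eta(y).\tag{2.4}$$

Put $\varphi_0(c,d)=|c|^{-2}\chi(c)^{-2}\phi(d/c)$ for $c\ne0$, and $\varphi_0(0,d)=0$. This function satisfies (1.2.1), and it is smooth on $\mathbb C^2-\{0\}$ because $\phi$ and its derivatives decay rapidly. We have $\varphi_0^\flat=\phi$, so $\mathcal K\varphi_0=v$. Since $|\chi_0|=1$, Lemma 2.3 gives $\|\varphi_0\|=1$.

The operators $L=d\,\partial_c$ and $L'=\bar d\,\partial_{\bar c}$ preserve $H^\infty(\nu,p)$. As $(R_{n^-[z]}\varphi_0)(c,d)=\varphi_0(c+dz,d)$, we have

$$R_{n^-[z]}\varphi_0-\varphi_0=\int_0^1R_{n^-[tz]}\big(zL\varphi_0+\bar zL'\varphi_0\big)\,\mathrm dt.$$

The operators $R_g$ are unitary, so it is enough to show that $\|L\varphi_0\|$ and $\|L'\varphi_0\|$ are $\ll Q(\nu,p)$.

Put $s=(\nu-p)/2$ and $s'=(\nu+p)/2$, so that locally $\chi(y)=y^{s}\bar y^{\,s'}$. Define $s_0$ and $s_0'$ from $(\nu_0,p_0)$ in the same way. Differentiating the definition of $\varphi_0$ at $(c,d)=(1,x)$, we find that

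$$(L\varphi_0)^\flat(x)=-x\,(x\partial_x+1+2s)\,\phi(x).$$

The kernel of the Fourier transform is $\exp(-\pi i(xy+\bar x\bar y))$. The transform therefore turns multiplication by $x$ into $-(\pi i)^{-1}\partial_y$, and $\partial_x$ into multiplication by $\pi iy$. With $\vartheta=y\partial_y$, it follows that

$$\widehat{(L\varphi_0)^\flat}=\frac1{\pi iy}\,\vartheta\,(2s-\vartheta)\,\hat\phi .$$

The factor $|y|^{-1}\chi\chi_0$ in (2.4) is an eigenfunction of $\vartheta$, with eigenvalue $s+s_0-\frac12$. Hence

$$\mathcal KL\varphi_0=\frac{\chi_0(y)}{\pi iy}\,\big(s+s_0-\tfrac12+\vartheta\big)\big(s-s_0+\tfrac12-\vartheta\big)\,\eta .$$

Here $|\chi_0|=1$, and $\eta$ is a fixed function supported in $1\le|y|\le2$. So Lemma 2.3 gives

$$\|L\varphi_0\|\ll(1+|s+s_0|)(1+|s-s_0|)\le Q(\nu,p).$$

The same calculation, with $\bar x,\bar y,s',s_0'$ in place of $x,y,s,s_0$, bounds $\|L'\varphi_0\|$. $\blacksquare$

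## §3. The proof of Proposition 2.

**Part I: the Poincaré series.** Let $v$ and $A_0$ be as in Lemma 2.4, and put $\delta=1/(2A_0X)$. By rescaling a fixed bump function we obtain a smooth $\beta\ge0$, supported in $|z|\le\delta$, with

$$\int\beta\,\mathrm d_+z=1\qquad\text{and}\qquad\int\beta^2\,\mathrm d_+z\ll\delta^{-2}.$$

Define an even function $f$ on $G$ by

$$f\big(\pm n[x]a[y]n^-[z]\big)=\beta(z)\,|y|^2\sum_\omega\overline{b(\omega)}\,|\omega|\,\psi(\omega x)\,v(\omega y),\tag{3.1}$$

and by $f=0$ on the matrices whose lower right entry is zero.

On the support of $f$ we have $N^{-1/2}\le|y|\le2$ and $|z|\le\delta$. So $f$ is smooth, left invariant under $B^+$, and compactly supported modulo $B^+$. It follows that

$$F(g)=\sum_{\gamma\in\Gamma'_{\mathfrak a}\backslash\Gamma}f(g_{\mathfrak a}^{-1}\gamma g)\tag{3.2}$$

is a smooth, compactly supported function on $\Gamma\backslash G$.

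**Part II: an upper bound for its norm.** By Lemma 2.2 with $Y=N^{-1/2}$, the sum (3.2) has $\ll1+\delta^2N|\mu(\mathfrak a)|^2$ non-zero terms. Applying the Cauchy–Schwarz inequality and then unfolding, we get

$$\langle F,F\rangle\ll\big(1+\delta^2N|\mu(\mathfrak a)|^2\big)\int_{B^+\backslash G}|f|^2\,\mathrm dg .$$

The functions $x\mapsto\psi(\omega x)$ are orthonormal on $\mathbb C/\mathfrak O$. So, by (1.1.2) and the invariance of $\mathrm d_\times y$,

$$\int_{B^+\backslash G}|f|^2\,\mathrm dg=\kappa\int\beta^2\,\mathrm d_+z\ \sum_\omega|b(\omega)|^2\int|\omega y|^2|\eta(\omega y)|^2\,\mathrm d_\times y\ \ll\ \delta^{-2}\|b\|^2 .$$

Since $\delta^{-1}=2A_0X$, we conclude that

$$\langle F,F\rangle\ll\big(X^2+N|\mu(\mathfrak a)|^2\big)\|b\|^2 .\tag{3.3}$$

**Part III: a lower bound for its spectral components.** Let $(\nu,p)\in\Omega$. We treat two cases together:

- $T=T_V$ and $C(\omega)=C_V^{\mathfrak a}(\omega)$, where $(\nu_V,p_V)=(\nu,p)$;
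- $T=E^{\mathfrak c}$ and $C(\omega)=\iota_{\mathfrak c}^{-1}B_{\mathfrak c}^{\mathfrak a}(\omega;\nu,p)$, where $\nu\in i\mathbb R$ and $p\in\frac12\iota_{\mathfrak c}\mathbb Z$.

In both cases (1.3.1), (1.3.2) and (1.2.4) show that, for $\varphi\in\mathcal B(\nu,p)$,

$$(F^{\mathfrak a}_\omega T\varphi)\big(a[y]n^-[z]\big)=C(\omega)\,|\omega|^{-1}\,(\mathcal KR_{n^-[z]}\varphi)(\omega y).$$

We unfold (3.2), insert (1.1.2) and (3.1), and integrate first over $x\in\mathbb C/\mathfrak O$. All the integrands are continuous and compactly supported, so this is legitimate, and it gives

$$\begin{aligned}\langle T\varphi,F\rangle&=\int_{B^+\backslash G}(T\varphi)(g_{\mathfrak a}g)\,\overline{f(g)}\,\mathrm dg\\&=\kappa\sum_\omega b(\omega)C(\omega)\int\beta(z)\int(\mathcal KR_{n^-[z]}\varphi)(\omega y)\,\overline{v(\omega y)}\,\mathrm d_\times y\,\mathrm d_+z .\end{aligned}$$

Let $\varphi_0\in H^\infty(\nu,p)$ be the vector of Lemma 2.4, so that $v=\mathcal K\varphi_0$. The inner integral does not depend on $\omega$, and by Lemma 2.3 it equals $\frac\pi2(R_{n^-[z]}\varphi,\varphi_0)$. Since $R_{n^-[z]}$ is unitary, we obtain

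$$\langle T\varphi,F\rangle=\frac{\pi\kappa}2\,(\varphi,\varphi_1)\sum_\omega b(\omega)C(\omega),\qquad\text{where}\quad\varphi_1=\int\beta(z)\,R_{n^-[-z]}\varphi_0\,\mathrm d_+z .$$

By Lemma 2.4 and (1.4.2), we have $\|\varphi_1-\varphi_0\|\le A_0\delta X=\frac12$. Hence $\|\varphi_1\|\ge\frac12$. Summing over the orthonormal basis, we find that

$$\sum_{\varphi\in\mathcal B(\nu,p)}|\langle T\varphi,F\rangle|^2=\Big(\frac{\pi\kappa}2\Big)^2\|\varphi_1\|^2\,\Big|\sum_\omega b(\omega)C(\omega)\Big|^2\ge\Big(\frac{\pi\kappa}4\Big)^2\Big|\sum_\omega b(\omega)C(\omega)\Big|^2 .\tag{3.4}$$

In Theorem A we now discard the terms whose parameters lie outside $\Omega$, and apply (3.4) to the others. In the Eisenstein part, the weight $\iota_{\mathfrak c}/4\pi$ combines with the factor $\iota_{\mathfrak c}^{-2}$ coming from $C(\omega)$ to give the weight in $E_1^{\mathfrak a}$. Thus

$$\Big(\frac{\pi\kappa}4\Big)^2\big(E_0^{\mathfrak a}(\Omega)+E_1^{\mathfrak a}(\Omega)\big)\le\langle F,F\rangle .$$

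Together with (3.3), this proves (1.4.3). $\blacksquare$

## §4. The proof of Theorem 1.

Put $S=\min\{P,K\}$ and $M=\max\{P,K\}$, and let $H$ be the integer part of $S$, so that $H\ge\max\{1,S/2\}$. We use the centres

$$(\nu_0,p_0)=(imH,\,nH),\qquad m,n\in\mathbb Z,\quad|m|\le K/H,\quad|n|\le P/H.$$

Their number is at most

$$\frac{9PK}{H^2}\le\frac{36M}{S}\le\frac{36\,(P^2+K^2)}{PK}.$$

Let $(\nu,p)\in\Omega_{P,K}$. Rounding $(\mathrm{Im}\,\nu)/H$ and $p/H$ towards zero gives a centre with $|\nu-\nu_0|\le S$ and $|p-p_0|\le S$. This includes the complementary series, for which the centre is $(0,0)$ and $|\nu|<1$. For that centre,

$$Q(\nu,p)\le(1+2S)(1+4M)\le15SM=15PK .$$

So $\Omega_{P,K}$ is covered by the sets (1.4.2) belonging to these centres, with $X=15PK$. All terms of $E_0^{\mathfrak a}$ and $E_1^{\mathfrak a}$ are non-negative, and Proposition 2 therefore yields

$$E_0^{\mathfrak a}(\Omega_{P,K})+E_1^{\mathfrak a}(\Omega_{P,K})\ll\frac{P^2+K^2}{PK}\,\big(P^2K^2+N|\mu(\mathfrak a)|^2\big)\|b\|^2 .$$

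This is (1.4.1). $\blacksquare$
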